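# Big Ramsey structures from canonizing colourings: short proofs of Hu's theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hu recently proved a transfer theorem for big Ramsey structures and a uniform envelope theorem. Together they show that generic structures with finitely many relations of each arity admit big Ramsey structures. Hu also found a finitely constrained free amalgamation class with an infinite big Ramsey degree. We give shorter proofs of all four results at full strength. The main tool is an elementary compactness criterion, which needs neither recurrent expansions nor a coherent system of types. Our counterexample has five relation symbols and three rules, and is verified by a pigeonhole argument.

## 1. Introduction

Structures are relational, and a *colouring* is a function with finite range. Write $\operatorname{Emb}(A,K)$ for the set of embeddings of $A$ into $K$, and put $\operatorname{Emb}(K)=\operatorname{Emb}(K,K)$. For $A\in\operatorname{Age}(K)$, the *big Ramsey degree* $\operatorname{BRD}(A,K)$ is the least $d$ such that every colouring of $\operatorname{Emb}(A,K)$ takes at most $d$ values on $g\circ\operatorname{Emb}(A,K)$ for some $g\in\operatorname{Emb}(K)$. It is $\infty$ if there is no such $d$.

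For an expansion $X$ of $K$, let $X\cdot a$ be its pullback along an injection $a$, and put
$$\mathcal P_A(X)=\{X\cdot a: a\in\operatorname{Emb}(A,K)\}.$$
The expansion is *precompact* if all these sets are finite. It is a *big Ramsey structure* [9, 6] if
$$|\mathcal P_A(X\cdot\eta)|=\operatorname{BRD}(A,K)<\infty\qquad\text{for all }A\in\operatorname{Age}(K),\ \eta\in\operatorname{Emb}(K).$$
A relation is *injective* if it holds only on tuples with distinct entries, and a structure is injective if all its relations are. A structure is *irreducible* if any two distinct vertices occur together in a tuple of some relation.

### Previous results

Braunfeld, Chodounský, de Rancourt, Hubička, Kawach and Konečný [4], extending [2], proved that unrestricted injective structures with finitely many relations of each arity have finite big Ramsey degrees. Hubička and Zucker [6] showed how upper-bound proofs produce recurrent big Ramsey structures in the finitary setting. Building on these papers and on Sauer [8], Hu [5, Theorems 1.1, 1.3, 1.5 and Corollary 1.2] proved the following four results. We state C and D in the sharper forms obtained here. We know of no earlier proofs other than those in [5].

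**Theorem A (transfer).** *Let $K,M$ be countably infinite structures in the same language, and let $N$ expand $M$. Suppose that $\phi:K\to M$ and $\theta:M\to K$ are embeddings, that $X=N\cdot\phi$ is precompact, and that $\operatorname{BRD}(B,N)=1$ for every $B\in\operatorname{Age}(X)$. Then $K$ admits a big Ramsey structure, and*
$$\operatorname{BRD}(A,K)=\min_{\eta\in\operatorname{Emb}(K)}|\mathcal P_A(X\cdot\eta)|\qquad(A\in\operatorname{Age}(K)).$$
*If $\operatorname{Age}(K)$ has finitely many isomorphism types of each size, it suffices to add finitely many injective relations of each arity.*

**Theorem B (generic structures).** *Let $L$ be a language with positive arities and finitely many symbols of each arity. The Fraïssé limit of all finite injective $L$-structures admits a big Ramsey structure, obtained by adding finitely many injective relations of each arity.*

The terms in the next theorem are recalled in Section 3.

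**Theorem C (uniform envelopes).** *Let $H$ be a hypergraph enumerated by $\omega$, with $n_r<\infty$ edge colours in each arity $r\ge2$, and put $\sigma_j=n_{j+1}+2$. There is an enumeration-preserving embedding $\phi:H\to G_\sigma$ such that, for every $k\ge1$, the image of every $k$-element set has an envelope of height at most $2k+4^k$.*

Hu's bound is $2k+(k4^k+1)^2$. Either bound refutes [4, Conjecture 4.7].

**Theorem D (counterexample).** *In a language with three binary and two ternary symbols, there is a finite family $\mathcal F_*$ of irreducible injective structures, each with three or four vertices, with the following property. The finite injective structures embedding no member of $\mathcal F_*$ have a countably infinite Fraïssé limit $K_*$, in which every nonempty finite substructure has infinite big Ramsey degree. In particular, $K_*$ has no big Ramsey structure.*

Hu's example has seventeen symbols. Theorems B and D answer the existence questions in [1, Problems 6.3.2 and 6.3.3].

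### What is new

* **Theorem A.** Hu constructs a tower of finite-stage expansions, proves each stage recurrent, and uses recurrence to make the stages compatible. We take one convergent subsequence instead. The argument gives a more general criterion, Theorem 1.
* **Theorem B.** Hu develops canonical closures and normal forms, shows that they are inherited by subtuples and preserved by tree embeddings, and proves the infinite Ramsey property for the resulting expansion. Our criterion allows an arbitrary choice of envelope data for each tuple, so these steps disappear. It also shows that the uniformity in Theorem C, on which Hu's proof relies, is not needed for Theorem B.
* **Theorem C.** We keep the markers of [4] and Hu's idea of adjoining the first $k$ vertices. A simpler coding rule gives a shorter verification and a better bound.
* **Theorem D.** Hu encodes the homomorphism order of digraphs in the ages of realization sets and then applies Sauer's age-indivisibility theorem. Our example needs neither step.

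The only external results used are Fraïssé's theorem, with the usual universality of the limit, and Milliken's tree theorem. Section 2 uses neither.

## 2. A criterion, and the transfer theorem

Let $K$ be countably infinite. List its nonempty finite substructures up to isomorphism, without repetition, as $A_0,A_1,\dots$, each on a domain of the form $\{1,\dots,k\}$. The empty structure has degree one and may be ignored. The sets $E_n=\operatorname{Emb}(A_n,K)$ are pairwise disjoint sets of injective tuples. Put $E_{\le n}=E_0\cup\dots\cup E_n$.

For a colouring $c$ and $g\in\operatorname{Emb}(K)$, put $(c\cdot g)(a)=c(ga)$. Write $c\preceq\tau$ if $c(a)$ depends only on $\tau(a)$.

**Definition.** A colouring $\tau$ of $E_{\le n}$ is *canonizing* if for every colouring $c$ of $E_{\le n}$ there is $g\in\operatorname{Emb}(K)$ with $c\cdot g\preceq\tau$.

Note that $c(ga)$ must be determined by $\tau(a)$, rather than by $\tau(ga)$.

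**Theorem 1.** *Suppose that each $E_{\le n}$ has a canonizing colouring. Then $K$ admits a big Ramsey structure, obtained by adding, for each $n$, finitely many injective relations of arity $|A_n|$. Moreover, every canonizing colouring $\tau$ of $E_{\le n}$ satisfies*
$$d_n:=\operatorname{BRD}(A_n,K)=\min_{\eta\in\operatorname{Emb}(K)}|\tau[\eta E_n]|.\tag{1}$$

Compactness is not usually available for this problem, because a pointwise limit of colourings may lose the property that every colour occurs in every copy of $K$. However, there are only finitely many $r$-colourings $c\preceq\tau$. A convergent sequence of these is therefore eventually constant on all of $E_{\le n}$ at once. This use of finiteness resembles the construction of canonical functions in [3]. Canonization appears as a *consequence* of a recurrent big Ramsey structure in [6, Proposition 3.8].

*Proof.* **Step 1: the degrees.** If $c\cdot g\preceq\tau$, then $c$ takes at most $|\tau[\eta E_n]|$ values on $g\eta E_n$. This gives $\le$ in (1). The colouring $\tau$ itself witnesses $\ge$.

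**Step 2: gluing.** We define one function $\tau$ on $\bigcup_nE_n$ whose restriction to every $E_{\le n}$ is a canonizing colouring. Observe that if $\rho$ is canonizing, then so is every $\rho\cdot h$, since $c\cdot g\preceq\rho$ implies $c\cdot gh\preceq\rho\cdot h$.

Start with any canonizing colouring of $E_0$. Given $\tau$ on $E_{\le n-1}$, take a canonizing colouring $\rho$ of $E_{\le n}$ and choose $h$ with $\rho\cdot h\preceq\tau$ on $E_{\le n-1}$. Put $\tau(a)=(n,\rho(ha))$ for $a\in E_n$, treating these as new colours. Then $\rho\cdot h\preceq\tau$ on $E_{\le n}$, so $\tau$ is canonizing there.

**Step 3: the limit.** Expand $K$ to $Y$ by adding each colour class of $\tau$ as a relation, and put $y(a)=Y\cdot a$. For $a\in E_n$, the type $y(a)$ determines $\tau(a)$. It is in turn determined by the values $\tau(ab)$, where $b$ ranges over the finitely many embeddings of the structures $A_m$ into $A_n$. Thus $y$ has finite range on each $E_{\le n}$ and is canonizing there.

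For each $n$, choose $g_n\in\operatorname{Emb}(K)$ such that
$$|y[g_nE_m]|\le d_m\quad(m\le n),\qquad\qquad y\cdot g_n\preceq y\ \text{ on }E_{\le n}.\tag{2}$$
To do so, apply the definitions of $d_0,\dots,d_n$ successively to obtain an embedding $g$ satisfying the first condition. Then choose $h$ with $y\cdot gh\preceq y$ on $E_{\le n}$, and put $g_n=gh$.

Fix $m$. For $n\ge m$, the restriction of $y\cdot g_n$ to $E_m$ has the form $\pi\circ y$, where $\pi$ maps the finite set $y[E_m]$ to itself. There are only finitely many such functions. By diagonalization, there is a subsequence along which, for every $m$, this restriction is eventually independent of $n$.

Along this subsequence the expansions $Y\cdot g_n$ stabilize on every finite subset of $K$. Let $K^*$ be their limit. For each $m$ there is a single $n\ge m$ such that $K^*\cdot a=y(g_na)$ for **all** $a\in E_m$. Hence, for every $\eta\in\operatorname{Emb}(K)$,
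$$\mathcal P_{A_m}(K^*\cdot\eta)=y[g_n\eta E_m].$$
This set has at most $d_m$ elements by (2), and at least $d_m$ by (1) applied to $y$. So $K^*$ is a big Ramsey structure. It has the language of $Y$, and its added relations are injective. ∎

*Proof of Theorem A.* Put $\tau(a)=X\cdot a$. By precompactness, $\tau$ has finitely many values on $E_{\le n}$. Let $c$ be a colouring of $E_{\le n}$. For each of these values $B$, colour $f\in\operatorname{Emb}(B,N)$ by $c(\theta f)$. Applying $\operatorname{BRD}(B,N)=1$ to each $B$ in turn gives $z\in\operatorname{Emb}(N)$ such that $c(\theta zf)$ depends only on $B$.

Since $\phi a\in\operatorname{Emb}(\tau(a),N)$, we have $c\cdot(\theta z\phi)\preceq\tau$. Thus $\tau$ is canonizing on every $E_{\le n}$, and Theorem 1 gives all the assertions. ∎

## 3. Generic structures

### 3.1. Valuation trees

This subsection recalls the method of [2, 4], with proofs. Fix finite numbers $n_r$ for $r\ge2$, and put $n_1=0$ and $\sigma_j=n_{j+1}+2$. A *hypergraph* $H$ assigns to each nonempty finite set $p$ of vertices a colour $H(p)\in\{0,\dots,n_{|p|}\}$, where $0$ means "no edge".

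Let $T_i(n)$ be the set of functions $f$ from the nonempty subsets of $n=\{0,\dots,n-1\}$ to $\omega$ such that $f(s)<\sigma_{i+|s|}$. Write $|f|=n$ for the *level* of $f$. Ordered by extension, $T_i=\bigcup_nT_i(n)$ is a rooted, finitely branching tree without terminal nodes. We regard these trees as disjoint, and write $\wedge$ for the meet.

For $f\in T_i$ and $m<|f|$, the *data of $f$ at $m$* are:

* the restriction $f{\restriction}m\in T_i(m)$;
* the slice $f^m\in T_{i+1}(m)$, given by $f^m(s)=f(s\cup\{m\})$;
* the value $f(\{m\})<\sigma_{i+1}$.

Such triples correspond bijectively to the nodes of $T_i(m+1)$.

The hypergraph $G_\sigma$ has vertex set $T_0$, enumerated level by level. Nodes with $|f_1|<\dots<|f_r|$, where $r\ge2$, form an edge of colour $j\in\{1,\dots,n_r\}$ when $f_r(\{|f_1|,\dots,|f_{r-1}|\})=j$. There are no other edges.

A *strong subtree* of $T_i$ with levels $e(0)<e(1)<\cdots$ is a set of nodes on these levels that is closed under restriction to them. It has exactly one node on level $e(0)$. For each of its nodes on a nonfinal level $e(n)$, it has exactly one node on level $e(n+1)$ above each immediate $T_i$-successor of that node.

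A *frame* is a sequence $V=(V_i)_{i<\omega}$ of strong subtrees $V_i\subseteq T_i$ with the same levels. Its *height* is the number of levels. Inclusion of frames is coordinatewise.

**Milliken's theorem** ([7]; see [4, Theorem 2.2]). *If a colouring of the frames of finite height $h$ depends only on $V_0,\dots,V_{h-1}$, then there is a frame $S$ of infinite height such that all frames $V\subseteq S$ of height $h$ have the same colour.*

This is the usual theorem for the $h$ trees $T_0,\dots,T_{h-1}$. The remaining $S_i$ are arbitrary strong subtrees on the same levels.

Let $V$ be a frame of height $h\le\omega$ with levels $e(0)<e(1)<\cdots$. We define $\psi=\psi_V$, mapping $T_i(n)$ into $V_i\cap T_i(e(n))$, by recursion on $n<h$ for all $i$ simultaneously. Roots go to roots. If $f\in T_i(m+1)$, let $\psi(f)$ be the unique node of $V_i$ on level $e(m+1)$ whose data at $e(m)$ are
$$\psi(f){\restriction}e(m)=\psi(f{\restriction}m),\qquad \psi(f)^{e(m)}=\psi(f^m),\qquad \psi(f)(\{e(m)\})=f(\{m\}).\tag{3}$$
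By induction on $|f|$, (3) holds for every $m<|f|$. It follows that
$$\psi(f)(e[s])=f(s),\qquad\qquad |\psi(f)\wedge\psi(g)|=e(|f\wedge g|).\tag{4}$$
The first identity comes from repeated slicing. For the second, both images extend $\psi(f\wedge g)$. If $f,g$ are incomparable, they differ at a set $s$ with $\max s=|f\wedge g|$, so their images differ at $e[s]$.

For finite $h$, the restriction of $\psi_V$ to $T_0({<}h)=\bigcup_{n<h}T_0(n)$ depends only on $V_0,\dots,V_{h-1}$. Its image is a *valuation tree* of height $h$: the recursion (3) is the one in [4, Definition 3.3]. An *envelope* of a set is a valuation tree containing it.

Let $\Lambda=\{\ell(0)<\dots<\ell(h-1)\}$ be a nonempty finite set of levels. Call $C\subseteq\bigcup_iT_i$ *$\Lambda$-closed* if:

* $|f\wedge g|\in\Lambda$ whenever $f,g\in C$ lie in the same tree, including when $f=g$;
* $f{\restriction}m\in C$ and $f^m\in C$ whenever $f\in C$, $m\in\Lambda$ and $m<|f|$.

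For $f\in T_i(\ell(j))$, define $\hat f\in T_i(j)$ by $\hat f(s)=f(\ell[s])$.

**Lemma 2.** *If $C$ is $\Lambda$-closed and $S$ is a frame of infinite height, there is a frame $V\subseteq S$ of height $|\Lambda|$ such that $\psi_S(f)=\psi_V(\hat f)$ for all $f\in C$.*

*Proof.* Let $e$ enumerate the levels of $S$. By (4), the nodes of $D_i=\psi_S[C\cap T_i]$ and their pairwise meets lie on levels in $e[\Lambda]$. Build $V_i\subseteq S_i$ upwards on these levels. When choosing the root, or the next node above an immediate successor, take a restriction of a member of $D_i$ if one is available. Otherwise choose arbitrarily in $S_i$. At most one such restriction is available, since two would meet on a level outside $e[\Lambda]$. Hence $D_i\subseteq V_i$.

Now let $f\in C\cap T_i(\ell(j))$, and induct on $j$. Both $\psi_S(f)$ and $\psi_V(\hat f)$ are nodes of $V_i$ on level $e(\ell(j))$. If $j=0$, both are the root. Otherwise put $m=\ell(j-1)$. The data of $\hat f$ at $j-1$ are $\widehat{f{\restriction}m}$, $\widehat{f^m}$ and $f(\{m\})$. By (3) and induction, the two nodes have the same data at $e(m)$. They therefore lie above the same immediate successor of a node on the preceding level of $V_i$, and so are equal. ∎

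### 3.2. Coding a hypergraph

**Lemma 3.** *Every hypergraph $H$ with vertices $v_0,v_1,\dots$ has an embedding $\phi:H\to G_\sigma$, with $|\phi(v_0)|<|\phi(v_1)|<\cdots$, having the following property. For every $k\ge1$ and every set $P$ of at most $k$ vertices, $\phi[P]$ lies in a $\Lambda$-closed set for some $\Lambda$ of size $2k+4^k$.*

*Proof.* **The code.** A *marker of rank $m$* is a pair $(y,j)$, where $y$ is a set of vertices with last element $v_m$ and $1\le j\le\max(n_1,\dots,n_{3m+1})$. For $m=0,1,\dots$, list the finitely many markers of rank $m$, followed by $v_m$. Identify this list with $\omega$, so that every level is either a vertex or a marker.

For a nonempty finite set $p$ of vertices, let $\lambda(y)=H(p\cup y)$ be its *link*. Define $t_p\in T_{|p|-1}(\min p)$ by the following rule, in which $x$ denotes a set of vertices, possibly empty in the second line:
$$t_p(s)=\begin{cases}\lambda(x)&\text{if }s=x,\\ 1&\text{if }s=x\cup\{(y,j)\},\ \min s=(y,j)\text{ and }\lambda(x\cup y)=j,\\ 0&\text{otherwise.}\end{cases}\tag{5}$$
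These values are less than $\sigma_{|p|-1+|s|}=n_{|p|+|s|}+2$, as required. A constant zero node obeys the same rule with link $\lambda\equiv0$. Directly from (5), for every level $\ell<\min p$,
$$(t_p)^\ell=\begin{cases}t_{p\cup\{\ell\}}&\text{if }\ell\text{ is a vertex},\\ \text{a zero node}&\text{if }\ell\text{ is a marker}.\end{cases}\tag{6}$$
Put $\phi(v)=t_{\{v\}}$. This node has level $v$, and $\phi$ is an embedding by the first line of (5).

**The levels.** Given $P$, put $Q=P\cup\{v_0,\dots,v_{k-1}\}$. Let $F$ consist of the nodes $t_p$ with $\emptyset\ne p\subseteq Q$, together with the zero node of level $\max Q$ in each tree. Put
$$\Lambda=\{|f\wedge g|: f,g\in F\text{ lie in the same tree}\}.$$
Comparable pairs contribute the levels in $Q$. Among $N+1$ nodes of a tree, the incomparable pairs have at most $N$ distinct meets. Summing over the trees gives $|\Lambda|\le|Q|+2^{|Q|}-1<2k+4^k$.

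We claim that every vertex in $\Lambda$ belongs to $Q$. Otherwise $v_m=|f\wedge g|$ for some $m\ge k$ and some incomparable $f,g\in F$. These nodes differ on a set with maximum $v_m$. On such a set, (5) consults the link only at a set with last element $v_m$, because markers preceding $v_m$ have rank at most $m$. So the links of $f$ and $g$ differ at some $y$ with last element $v_m$.

One of the two link values is nonzero, so we may assume that $f=t_p$ and $j=H(p\cup y)\ne0$. Since
$$|p\cup y|\le 2k+m+1\le3m+1,$$
the pair $(y,j)$ is a marker, and it precedes $v_m$. At the singleton $\{(y,j)\}$, the node $f$ has value $1$ and $g$ has value $0$. This contradicts $|f\wedge g|=v_m$ and proves the claim.

**The closed set.** Let $C$ consist of $F$ and the restrictions of its members to levels in $\Lambda$. It is closed under these restrictions. The meet condition holds because $f{\restriction}a$ and $g{\restriction}b$ meet on level $\min(a,b,|f\wedge g|)$. By (6) and the claim, a slice of a member of $C$ at $\ell\in\Lambda$ is either a member of $F$ or a zero node of level $\ell$, and so lies in $C$.

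Thus $C$ is $\Lambda$-closed and contains $\phi[P]$. It remains so when we add levels above $\max\Lambda$ to make $|\Lambda|=2k+4^k$. ∎

*Proof of Theorem C.* Apply Lemma 3, and then Lemma 2 with $S=(T_i)_{i<\omega}$, for which $\psi_S$ is the identity. ∎

### 3.3. Proof of Theorem B

Let $K$ be the Fraïssé limit in question, with a fixed enumeration. Let $U$ be the finite set of one-point types, and let $u(v)\in U$ be the type of $v$. For $r\ge2$, list the injective $L$-structures on $\{1,\dots,r\}$ as $B_{r,1},\dots,B_{r,n_r}$. For an $r$-element set $p\subseteq K$, put $H(p)=j$ if the increasing enumeration of $p$ is an embedding of $B_{r,j}$. Take $\phi:H\to G_\sigma$ from Lemma 3.

Define an injective $L$-structure $M$ on $U\times T_0$. Unary relations are read from the first coordinate. If $|f_1|<\dots<|f_r|$ and these nodes form an edge of colour $j$, copy the $r$-ary relations of $B_{r,j}$ along each map $i\mapsto(u_i,f_i)$. No other relations hold. By universality there is an embedding $\theta:M\to K$. By (4), every frame $S$ of infinite height gives a self-embedding of $K$,
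$$\gamma_S(v)=\theta\bigl(u(v),\psi_S(\phi(v))\bigr).$$

Fix $n$. Let $k$ bound the lengths of the tuples in $E_{\le n}$, and put $h=2k+4^k$. Let $W$ be the finite set of tuples of length at most $k$ from $U\times T_0({<}h)$. For each $a=(a_i)_i\in E_{\le n}$, choose any $\Lambda$ of size $h$ and any $\Lambda$-closed set containing the nodes $\phi(a_i)$. Using this $\Lambda$, put
$$\tau(a)=\bigl(u(a_i),\widehat{\phi(a_i)}\bigr)_i\in W.$$

We show that $\tau$ is canonizing. Let $c$ be a colouring of $E_{\le n}$, extended by a constant to all other tuples from $K$. Colour a frame $V$ of height $h$ by the function $c_V$ on $W$ given by
$$c_V\bigl((u_i,f_i)_i\bigr)=c\bigl((\theta(u_i,\psi_V(f_i)))_i\bigr).$$
There are finitely many possible functions $c_V$, and $c_V$ depends only on $V_0,\dots,V_{h-1}$. Milliken's theorem gives an infinite frame $S$ and a function $c_*$ such that $c_V=c_*$ for all $V\subseteq S$ of height $h$. By Lemma 2, for each $a\in E_{\le n}$ there is such a $V$ with
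$$c(\gamma_Sa)=c_V(\tau(a))=c_*(\tau(a)).$$
Thus $c\cdot\gamma_S\preceq\tau$. Since $K$ has finitely many substructures of each finite size up to isomorphism, Theorem 1 completes the proof. ∎

The choices for different tuples need no compatibility. The argument also never uses that $\phi$ is independent of $k$.

## 4. The counterexample

We prove Theorem D. The idea of colouring a vertex by its first witness in an enumeration comes from Sauer [8], and cycles of prime length are also used in [5].

### The class

The language has binary symbols $\mathsf{Join},\mathsf{Zero},\mathsf{Next}$ and ternary symbols $\mathsf{Digit},\mathsf{Same}$. We impose three rules. Each applies whenever its displayed vertices are distinct and $\mathsf{Join}$ holds from each displayed vertex among $a,b$ to each displayed vertex among $x,y,z$.

* **(R1)** If $\mathsf{Zero}(x,y)$, then $\mathsf{Digit}(a,x,y)\Leftrightarrow\mathsf{Zero}(a,x)$.
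* **(R2)** If $\mathsf{Next}(a,b)$, $\mathsf{Next}(x,y)$ and $\mathsf{Digit}(a,x,y)$, then $\mathsf{Digit}(b,y,x)$.
* **(R3)** If $\mathsf{Same}(x,y,z)$ and $\mathsf{Digit}(a,y,x)$, then $\mathsf{Digit}(a,y,z)$.

Let $\mathcal F_*$ consist of the injective structures on the three or four displayed vertices of a rule in which that rule applies and fails. This family is finite. Its members are irreducible, because the $\mathsf{Join}$ conditions and the premises cover every pair.

An irreducible substructure of a free amalgam lies in one of its two sides. Hence the finite injective structures omitting $\mathcal F_*$ form a free amalgamation class. It contains all finite structures with empty relations, so its Fraïssé limit $K_*$ is infinite. The limit obeys the rules, and every countable injective structure obeying them embeds in it.

### The colouring

A *dial* of $x\in K_*$ is a sequence $(a_i)_{i\in\mathbb Z_q}$ of $q\ge2$ distinct vertices of $K_*$ such that, for all $i\in\mathbb Z_q$,
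$$\mathsf{Next}(a_i,a_{i+1}),\qquad \mathsf{Join}(a_i,x),\qquad \mathsf{Zero}(a_i,x)\Leftrightarrow i=0.$$
Enumerate all finite sequences of vertices in order type $\omega$. Let $\chi(x)$ be the length of the first dial of $x$, or $0$ if $x$ has no dial.

**Lemma 4.** *For every odd prime $p$, every copy of $K_*$ in $K_*$ contains a vertex $x$ with $\chi(x)=p$.*

*Proof.* Let $W$ be the set of finite words over $\mathbb Z_p$. If neither of the words $x,y$ extends the other, let $d(x,y)$ be the letter of $x$ at the first position where they differ. Define a structure on $\mathbb Z_p\sqcup W$ as follows, for $a,b\in\mathbb Z_p$ and distinct $x,y,z\in W$:
$$\begin{aligned}
&\mathsf{Join}(a,x)\ \text{always}, &&\mathsf{Digit}(a,x,y)\Leftrightarrow d(x,y)=a,\\
&\mathsf{Zero}(a,x)\Leftrightarrow a=0, &&\mathsf{Zero}(x,y)\Leftrightarrow d(x,y)=0,\\
&\mathsf{Next}(a,b)\Leftrightarrow b=a+1,\qquad &&\mathsf{Next}(x,y)\Leftrightarrow d(y,x)=d(x,y)+1,\\
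& &&\mathsf{Same}(x,y,z)\Leftrightarrow d(y,x)=d(y,z).
\end{aligned}$$
A condition involving an undefined value of $d$ is false, and no other relations hold. In any instance of a rule, the $\mathsf{Join}$ conditions put $a,b$ in $\mathbb Z_p$ and $x,y,z$ in $W$. The rule then follows by substituting these definitions. So we may regard this structure as a substructure of the given copy.

The sequence $(0,1,\dots,p-1)$ is a dial of every word, and only finitely many sequences precede it. Grouping the words by their first dial in $K_*$ therefore partitions $W$ into finitely many classes.

There are a class $D$ and a word $w$ such that every extension of $w$ extends to a member of $D$. Otherwise we could extend a word repeatedly, excluding one class at a time from all further extensions, and end with a word in no class.

For each $i\in\mathbb Z_p$, choose $x_i\in D$ extending $wi$. Then $d(x_i,x_j)=i$ for $i\ne j$. Since $p\ge3$, we have
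$$\mathsf{Zero}(x_0,x_1),\qquad \mathsf{Next}(x_i,x_{i+1}),\qquad \mathsf{Same}(x_i,x_{i+1},x_{i+2})\qquad(i\in\mathbb Z_p).$$

Let $(a_i)_{i\in\mathbb Z_q}$ be the common first dial of these words. Its vertices differ from all the $x_j$, since $\mathsf{Join}$ is injective. Read indices of $a$ modulo $q$ and indices of $x$ modulo $p$. Rule (R1) gives $\mathsf{Digit}(a_0,x_0,x_1)$. Rules (R2) and (R3) give, for every integer $i\ge0$,
$$\mathsf{Digit}(a_i,x_i,x_{i+1})\ \Rightarrow\ \mathsf{Digit}(a_{i+1},x_{i+1},x_i)\ \Rightarrow\ \mathsf{Digit}(a_{i+1},x_{i+1},x_{i+2}).$$
After $p$ steps we obtain $\mathsf{Digit}(a_p,x_0,x_1)$. By (R1), $\mathsf{Zero}(a_p,x_0)$ holds, so $q$ divides $p$. As $q\ge2$, we conclude that $\chi(x_0)=q=p$. ∎

*Proof of Theorem D.* Given $r$, keep the first $r$ odd prime values of $\chi$ and merge all its other values into one. By Lemma 4, this finite colouring takes at least $r$ values on every copy of $K_*$. Hence the one-point structure has infinite degree.

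Now let $A$ be any nonempty finite substructure. Colour each embedding or copy of $A$ by the set of colours of its vertices. A copy of $K_*$ is homogeneous and has only one vertex type, so it is covered by its copies of $A$. At least $r/|A|$ sets of colours therefore occur in it. Since $r$ is arbitrary, $A$ has infinite degree, both for embeddings and for copies. ∎
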